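\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\lp}[1]{\|#1\|_{S_p}}
\newcommand{\fr}[1]{\|#1\|_{F}}
\newcommand{\rms}[1]{\|#1\|_{L^2}}
\newcommand{\hl}{\hat\lambda}

\title{Faster Schatten-$p$ Low Rank Approximation by Sampling Submatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give faster algorithms for $(1+\eps)$-approximate rank-$k$ Schatten-$p$ Low Rank Approximation (LRA) of a dense $n\times n$ matrix. Let $T(n,k)$ be the time to multiply an $n\times n$ matrix by an $n\times k$ matrix. For $1\le p\le2$, which includes the nuclear and Frobenius norms, our running time is $\tO(T(n,k)(1+\sqrt{k/(\eps n)}))$. For constant $k$ this is $\tO(n^2+n^{3/2}/\sqrt{\eps})$ without fast matrix multiplication, so it is nearly linear for all $\eps\ge1/n$. For smaller $\eps$, a polynomial improvement would beat the Lanczos method for the top eigenvector problem. For every constant $p$, we improve the running time of Kacham and Woodruff (APPROX/RANDOM 2024) by a polynomial factor whenever it is polynomially larger than $T(n,k)$ and polynomially smaller than the cost of an SVD.

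The main tool is a recursive solver for the linear systems that arise in shift-and-invert iteration. It also finds a $(1-\delta)$-approximate top singular vector of a matrix of stable rank $r$ in time $\tO(n^2+n^{3/2}\sqrt{r/\delta})$. The previous bound was $\tO(n^2+n^{7/4}r^{1/4}/\sqrt{\delta})$.
\end{abstract}

\section{Introduction}
A Low Rank Approximation (LRA) replaces a large matrix $A$ by a product of two thin matrices, which is cheaper to store and to apply. We measure the error in the Schatten-$p$ norm $\lp{\cdot}$, the $\ell_p$ norm of the vector of singular values. The rank-$k$ truncation $A_k$ of the Singular Value Decomposition (SVD) is optimal for every $p$, and the task is to find a matrix $W$ with $k$ orthonormal columns such that
\begin{equation}\label{eq:goal}
\lp{A(I-WW^\top)}\le(1+\eps)\lp{A-A_k}.
\end{equation}
In this paper $A$ is a dense $n\times n$ matrix and $p\ge1$ is a constant. Reading $A$ takes time $n^2$. An SVD takes time about $n^\omega$, where the matrix multiplication exponent is now known to satisfy $\omega\le9/4$ \cite{openai}. We ask how small $\eps$ can be while the running time stays near $n^2$, and how fast the time must grow after that. Table~\ref{tab:times} lists the known bounds. There $T(n,b)$ is the time to multiply an $n\times n$ matrix by an $n\times b$ matrix.

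\begin{table}[t]
\centering
\begin{tabular}{ll}\toprule
& Running time, up to logarithmic factors\\\midrule
Li and Woodruff \cite{lw}, $p\le2$ & $n^2+n\poly(k/\eps)$\\
Li and Woodruff \cite{lw}, $p>2$ & $n^2+n^{1+(\omega-1)(1-2/p)}\poly(k/\eps)$\\
Bakshi, Clarkson and Woodruff \cite{bcw} & $n^2k/\eps^{1/3}$\\
Kacham and Woodruff \cite{kw} & $\min_b\ T(n,b)+T(n,k)\sqrt{k/(\eps b)}$\\\midrule
This paper, all $p$ & $\min_b\ T(n,b)+T(n,k)\sqrt{k/(\eps b)}\cdot(b/n)^{\theta_p}$\\
This paper, $p\le2$ & $T(n,k)\big(1+\sqrt{k/(\eps n)}\big)$\\\bottomrule
\end{tabular}
\caption{Schatten-$p$ LRA of a dense $n\times n$ matrix for constant $p$. The minima are over $k\le b\le n$, and $\theta_p=\min\{\frac12,\frac14+\frac1{2p},\frac3p\}$.}
\label{tab:times}
\end{table}

\subparagraph*{Sketching Algorithms.}
Clarkson and Woodruff \cite{cw} for $p=2$, and Li and Woodruff \cite{lw} for general $p$, compress $A$ once and solve the smaller problem. The size of the sketch is polynomial in $1/\eps$, and at $\eps=1/n$ nothing is gained over an SVD. The same is true of the sketched power method of Chenakkod and Derezi\'nski \cite{cd}, which is aimed at large ranks and moderate accuracy.

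\subparagraph*{Iterative Algorithms.}
Bakshi, Clarkson and Woodruff \cite{bcw} run Block Krylov iteration \cite{mm} with two block sizes and use $\tO(k/\eps^{1/3})$ matrix-vector products. Zhang et al.\ \cite{zhang} recently showed that this count, capped at $n$, is optimal. Kacham and Woodruff \cite{kw} balance the two block sizes for running time instead, using fast rectangular matrix multiplication. To our knowledge their algorithm is the fastest known for small $\eps$, and it becomes faster still with the new rectangular bounds of Uzna\'nski \cite{uz}.

\subparagraph*{Comparison.}
With those bounds, the algorithm of \cite{kw} runs in time $n^{2+o(1)}$ for $\eps\ge k/\sqrt n$. For $k=1$ and $\eps=1/n$ it takes time $n^{2.106}$. Neither figure depends on $p$. Table~\ref{tab:exponents} compares the exponents in the second setting.

\begin{table}[t]
\centering
\begin{tabular}{lccccc}\toprule
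& $1\le p\le2$ & $p=3$ & $p=4$ & $p=10$ & $p=40$\\\midrule
SVD & 2.25 & 2.25 & 2.25 & 2.25 & 2.25\\
\cite{kw} with \cite{uz} & 2.106 & 2.106 & 2.106 & 2.106 & 2.106\\
This paper & 2 & 2.031 & 2.042 & 2.060 & 2.094\\\bottomrule
\end{tabular}
\caption{Exponent of $n$ in the running time for $k=1$ and $\eps=1/n$, rounded up.}
\label{tab:exponents}
\end{table}

\subparagraph*{Our Improvements.}
We start from the dichotomy of \cite{bcw}. Scale $A$ so that $\sigma_{k+1}=1$ and let $t=\lp{A-A_k}^p$. Only $O(t)$ singular values of $A-A_k$ are close to $1$, and we can afford an error of $\delta=\eps t/k$ in each of the top $k$ directions. If $t\le b$, then iteration with block size $O(k+b)$ converges in logarithmically many rounds. If $t>b$, the earlier algorithms pay for $\delta^{-1/2}$ products with $A$.

In the second case we replace most of these products by products with random submatrices. After the largest singular values are removed, the problem reduces to linear systems in $(1+\gamma)I-B^\top B$, where $\|B\|_2\le1$ and $\gamma\gtrsim\delta$. This matrix has only $O(t)$ small eigenvalues. Once $B$ has been randomly rotated, the noise caused by sampling its entries is spread evenly over all $n$ directions. The inverse therefore amplifies only an $O(t/n)$ fraction of the noise, whereas the usual analysis of variance reduction charges all of it at the worst rate. This allows a chain of solvers in which the shift $\gamma$ grows and the submatrices shrink. At the end of the chain we store the iterates implicitly, so that a step touches only a few small square submatrices.

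Several ingredients are borrowed. Shift-and-invert with a stochastic solver is due to Garber et al.\ \cite{garber}, building on variance reduction \cite{jz}, and LazySVD \cite{lazy} combines it with deflation. Acceleration through a larger shift is from \cite{frostig,catalyst}. The chain is modeled on the recursive preconditioners of Derezi\'nski and Sidford \cite{ds}, who treat systems with a few \emph{large} outlying singular values. Entry sampling goes back to Achlioptas and McSherry \cite{am}. It is used for eigenvectors in \cite{tv}, and inside shift-and-invert by Gupta and Sidford \cite{gs}. The rotation is that of Ailon and Chazelle \cite{ac}. Independent sketches between the factors of a matrix power are used for norm estimation in \cite{braverman}.

\subsection{Our Results}
Let $\theta_p=\min\{\frac12,\frac14+\frac1{2p},\frac3p\}$. Below, $T$ may be the cost of either classical or fast matrix multiplication.

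\begin{theorem}[Informal, Theorem~\ref{thm:main}]
For every constant $p\ge1$ and every $b\in[k,n]$, a matrix $W$ satisfying \eqref{eq:goal} can be found with probability $0.9$ in time
\[
\tO\Big(T(n,b)+T(n,k)\sqrt{k/(\eps b)}\cdot(b/n)^{\theta_p}\Big).
\]
\end{theorem}

The bound of \cite{kw} is the same expression with $\theta_p$ replaced by $0$. Taking $b=k$ or $b=\sqrt n$ gives the following.

\begin{corollary}\label{cor:cases}
Schatten-$p$ LRA can be solved within each of these time bounds.
\begin{enumerate}
\item For $1\le p\le2$ and all $k$ and $\eps$: time $\tO(T(n,k)(1+\sqrt{k/(\eps n)}))$.
\item For constant $k$, with classical multiplication: time $\tO(n^2+n^{2-\theta_p}/\sqrt\eps)$.
\item For $k\le\sqrt n$ and $\eps\ge k/n^{1/2+\theta_p}$: time $O(n^{2+\eta})$ for any constant $\eta>0$.
\end{enumerate}
\end{corollary}

For $p\le2$ and $k=1$, the bound $n^2+n^{3/2}/\sqrt\eps$ is the best one can expect. The first term is the size of the input. The second cannot be improved without beating the Lanczos method on general dense matrices (Proposition~\ref{prop:barrier}). For $p>2$ we do not reach this barrier, and we do not know whether it can be reached.

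Our solver also speeds up the top eigenvector problem. Let $\sr(A)=\fr{A}^2/\|A\|_2^2\le n$ be the stable rank.

\begin{theorem}\label{thm:top}
A unit vector $x$ with $\|Ax\|_2^2\ge(1-\delta)\|A\|_2^2$ can be found with probability $0.9$ in time $\tO(n^2+n^{3/2}\sqrt{\sr(A)/\delta})$, using classical multiplication.
\end{theorem}

For dense square matrices, the bound of \cite{garber} is $\tO(n^2+n^{7/4}\sr(A)^{1/4}/\sqrt\delta)$. Using their method in the dichotomy above would give, for $k=1$, the exponent $1/(2\max\{p,2\})$ in place of $\theta_p$. Ours is at least twice as large for every $p$.

\subsection{Implications to Practice}
Our results are asymptotic. The constants in the recursion are large, and we assume exact arithmetic and make no claim about numerical stability. On the other hand, the solver needs only Hadamard transforms and products with dense blocks, and its savings do not depend on fast matrix multiplication.

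\section{Preliminaries}
\subsection{Notation}
We write $\lambda_i(B)=\sigma_i(B)^2$ for the squared singular values of $B$ in decreasing order, with $\lambda_i(B)=0$ for $i>n$. For a random matrix $Z$, let $\rms{Z}=(\E\fr{Z}^2)^{1/2}$. Constants may depend on $p$ and on the other parameters declared to be constant, and $n$ is assumed sufficiently large. The notation $\tO$ hides powers of $\log n$. ``With high probability'' means with probability $1-O(1/n)$. Every call to a randomized routine uses fresh randomness.

\subsection{Fast Rectangular Matrix Multiplication}\label{sec:mm}
For $k\le n$, let $O(T(n,k))$ bound the time of a matrix product with dimensions $n,n,k$ in any order. As in \cite{kw}, we work in the real number model and charge $\tO(T(n,s))$ for orthonormalizing an $n\times s$ matrix or diagonalizing a symmetric $s\times s$ matrix. We assume that $T$ is nondecreasing, that $T(n,k)\ge n^2$ and $T(n,n)\le n^3$, and that doubling an argument changes $T$ by at most a constant factor. We also assume that for some constant $c>3/2$,
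\begin{equation}\label{eq:reg}
T(s,k)=O\big((s/n)^c\,T(n,k)\big)\qquad\text{for }k\le s\le n.
\end{equation}
The following choices qualify, where $\eta>0$ is any small constant.
\begin{enumerate}
\item Classical multiplication has $T(n,k)=n^2k$ and $c=2$.
\item Uzna\'nski \cite[Corollary 1.2]{uz} shows that we may take $T(n,n^\kappa)=n^{2+\eta}$ for $\kappa\le1/2$, and $T(n,n^\kappa)=n^{1+\kappa+1/(4\kappa)+\eta}$ for $1/2\le\kappa\le1$. The derivative of $\log T(s,k)$ with respect to $\log s$ is then $1+\eta+\min\{1,\log s/(2\log k)\}$. So $c=3/2+\eta$ is valid, and $c=2+\eta$ is valid in the range $s\ge k^2$.
\item The bound used in \cite{kw} is $T(n,k)=n^{2+\eta}\max\{1,k/n^\alpha\}^\beta$. Here $\alpha$ is a lower bound on the dual exponent and $\beta=(\omega-2)/(1-\alpha)$. It has $c=2+\eta-\alpha\beta$. This exceeds $3/2$ both for the values in \cite{kw} and for the present values $\alpha=\beta=1/2$.
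\end{enumerate}

\section{Schatten-$p$ LRA using Sampled Submatrices}\label{sec:main}
\subsection{Subspace Iteration and Deflation}
Let $M=B^\top B$ and $\lambda_i=\lambda_i(B)$. Let $Q$ be an orthonormal basis of an $s$-dimensional subspace. The \emph{Ritz values} $\hl_1\ge\dots\ge\hl_s$ of the subspace are the eigenvalues of $Q^\top MQ$. Its \emph{Ritz vectors} are the corresponding eigenvectors, multiplied by $Q$. We always have $\hl_i\le\lambda_i$. Fix $\zeta=n^{-10}$, and call the subspace \emph{$v$-accurate} if for every $i\le s$,
\[
\hl_i\ge\lambda_i-v,\qquad\text{and moreover}\qquad \hl_i\ge\lambda_i-\zeta\lambda_s\ \text{ if }\ \lambda_i\ge\lambda_s+v.
\]
This property is preserved when $v$ increases. The next lemma is a form of the standard guarantee for subspace iteration; compare \cite{mm}.

\begin{lemma}\label{lem:ritz}
Let $\Pi$ be an $n\times s$ standard Gaussian matrix and let $q=\lceil C\log n\rceil$ for a large constant $C$. Each of the following holds with high probability.
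\begin{enumerate}
\item \textsc{Power}$(B,s)$: an $s$-dimensional subspace containing the columns of $M^q\Pi$ is $(\lambda_s/9)$-accurate.
\item \textsc{ShiftInvert}$(B,s,\mu,w)$: suppose $\mu\le\lambda_s\le\lambda_1\le\mu+w$ and $n^{-4}\mu\le w\le\mu/2$. Let $F=w((\mu+2w)I-M)^{-1}$. Then the column space of $F^q\Pi$ is $(w/8)$-accurate. This remains true if each multiplication by $F$ has relative Frobenius error $n^{-C'}$, for a large constant $C'$.
\end{enumerate}
\end{lemma}

To \emph{deflate} orthonormal columns $V$ means to replace $B$ by $B(I-VV^\top)$.

\begin{lemma}\label{lem:deflate}
Let $B'$ be obtained from $B$ by deflating the top $j$ Ritz vectors of an $s$-dimensional subspace.
\begin{enumerate}
\item If $\hl_i\ge\lambda_i-\zeta\lambda_s$ for all $i\le j$, then for all $i$,
\[
\lambda_{i+j}\le\lambda_i(B')\le\min\{\lambda_i,\ \lambda_{i+j}+n\zeta\lambda_s\}.
\]
\item Suppose the subspace is $v$-accurate, where $v>0$ and $v\ge n\zeta\lambda_s$. Let $j$ be the number of Ritz values that are at least $\hl_s+2v$. Then $j<s$, part 1 applies, and
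\[
\lambda_s\le\lambda_{s-j}(B')\le\lambda_1(B')\le\hl_s+4v.
\]
\end{enumerate}
\end{lemma}

We write \textsc{Deflate}$(v)$ for the operation in part 2. Both lemmas are proved in Appendix~\ref{app:proofs}. The multiplications by $F$ are carried out with the following solver, which is constructed in Section~\ref{sec:solver}.

\begin{theorem}\label{thm:solver}
Let $B\in\R^{n\times n}$ satisfy $\|B\|_2\le1$. Suppose we are given numbers $k\le t\le r\le n$ such that $\fr{B}^2=O(r)$ and only $O(t)$ of the $\lambda_i(B)$ exceed $1/2$. Suppose \eqref{eq:reg} holds for $s\ge r$ with a constant $c>3/2$, and let $c'<c$ and $C'$ be positive constants. Given $Y\in\R^{n\times k}$ and $\gamma\in[n^{-5},1]$, we can with high probability compute $((1+\gamma)I-B^\top B)^{-1}Y$ to relative Frobenius error $n^{-C'}$, in expected time
\[
\tO\left(T(n,k)\left(1+\frac{(rt/n^2)^{1/4}+(r/n)^{c'}}{\sqrt\gamma}\right)\right).
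\]
\end{theorem}

\subsection{Main Theorem}
Algorithm~\ref{alg:main} maintains a matrix $B$, a remaining rank $\ell$, and a window $[\mu,\mu+w]$ that contains $\lambda_1(B),\dots,\lambda_{\ell+1}(B)$. Whenever it deflates $j$ vectors, it stores them and decreases $\ell$ by $j$. We put $\bar p=\max\{p,2\}$ and $h=\lceil\bar p/2\rceil$, and let $C_p$ be a large constant.

\begin{algorithm}[t]
\caption{Schatten-$p$ LRA}\label{alg:main}
\DontPrintSemicolon
\KwIn{$A\in\R^{n\times n}$, a rank $k<n$, an accuracy $\eps$, and a parameter $b\in[k,n]$}
\KwOut{$W\in\R^{n\times k}$ with orthonormal columns}
$B\gets A$, $\ell\gets k$; run \textsc{Power}$(B,k+1)$\;
\lIf{$\hl_{k+1}=0$}{\Return the top $k$ Ritz vectors}
$\mu\gets\hl_{k+1}$, $w\gets\mu/2$; \textsc{Deflate}$(\mu/8)$\label{ln:first}\;
Let $N=B^\top B/\mu$ (not formed); estimate $\tr N^h$ within a factor of $2$ by $\tilde t$\label{ln:est}\;
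$t\gets\min\{n,\ \max\{\tilde t,\ n(\tr N/n)^{\bar p/2}\}\}$, $\delta\gets\eps t/k$\;
\eIf{$t\le C_pb$}{
Run \textsc{Power}$(B,\min\{n,\lceil2^{h+1}t\rceil+1\})$ and deflate the top $\ell$ Ritz vectors\;
}{
\While{$w>\delta\mu$}{
Run \textsc{ShiftInvert}$(B,\ell+1,\mu,w)$ and set $\mu'\gets\max\{\mu,\hl_{\ell+1}\}$\;
\textsc{Deflate}$(w/8)$; $\mu\gets\mu'$, $w\gets w/2$\;
}
Run \textsc{ShiftInvert}$(B,\ell+1,\mu,w)$, let $V$ be the top $\ell$ Ritz vectors, and store $B^\top BV$\label{ln:last}\;
}
\Return an orthonormal basis of a $k$-dimensional space containing all stored columns\;
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $p\ge1$ be a constant, let $\eps\in(0,1]$, and let $k\le b\le n$. Suppose \eqref{eq:reg} holds for $s\ge b$ with a constant $c>3/2$. Let $\theta\ge0$ be a constant with
\[
\theta\le\min\Big\{\frac12,\ \frac14+\frac1{2p}\Big\}\qquad\text{and}\qquad\theta<\frac{2c}{p}.
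\]
There is an algorithm that, given $A\in\R^{n\times n}$, outputs with probability at least $0.9$ an orthonormal $W\in\R^{n\times k}$ satisfying \eqref{eq:goal}, in time
\begin{equation}\label{eq:time}
\tO\Big(T(n,b)+T(n,k)\sqrt{k/(\eps b)}\cdot(b/n)^{\theta}\Big).
\end{equation}
\end{theorem}

The choice $\theta=\theta_p$ is always allowed. With the bounds of \cite{uz} and $k\le\sqrt b$, the term $3/p$ in $\theta_p$ can be raised to $4/p$. The proof is in Appendix~\ref{app:proofs}.

\section{Comparison with the Algorithm of Kacham and Woodruff}
Take $T$ as in \cite{kw} and put $k_0=\max\{k,n^\alpha\}$. For constant $p$, the three cases of their main theorem combine into the bound $\tO(T(n,k)\max\{1,k/(\eps k_0)\}^{\beta/(1+2\beta)})$. Balancing the two terms of \eqref{eq:time}, and using an SVD if this calls for $b>n$, gives
\[
\tO\left(T(n,k)\cdot\max\Big\{1,\ \frac{k}{\eps k_0}\Big(\frac{k_0}{n}\Big)^{2\theta}\Big\}^{\beta/(1+2\beta-2\theta)}\right).
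\]
The two bounds reach $T(n,n)$ at the same value of $\eps$. Ours stays at $T(n,k)$ over a range of $1/\eps$ that is longer by the factor $(n/k_0)^{2\theta}$.

The gain persists if both algorithms use the full curve of \cite{uz}. Suppose the bound of \cite{kw} is polynomially above $T(n,k)$ and polynomially below $T(n,n)$. Then its two terms balance at some $b$ that is polynomially above $\max\{k,\sqrt n\}$ and polynomially below $n$. Decreasing this $b$ by a sufficiently small power of $n$ makes both terms of \eqref{eq:time} polynomially smaller than their bound.

For $k=1$, $\eps=1/n$ and $b=n^\kappa$, the balance is $\kappa+\frac1{4\kappa}-1=\phi(1-\kappa)$, where $\phi=\frac12-\theta$. The resulting exponent is $2+\frac\phi2\big(1-\sqrt{\phi/(1+\phi)}\big)$. Table~\ref{tab:exponents} evaluates it at $\theta=0$ and at $\theta=\min\{\frac12,\frac14+\frac1{2p},\frac4p\}$.

Kacham and Woodruff also combine their method with \cite{lw} to obtain time $\tO(n^2)$ for constant $k$ and $\eps\ge n^{-c_p}$, with some $c_p>0$. This requires $p$ to be below a threshold, which was about $22$ and is $34$ with the present exponents. Part 2 of Corollary~\ref{cor:cases} gives time $\tO(n^2)$ for every constant $p$ and all $\eps\ge n^{-2\theta_p}$. When $k>\sqrt n$ and $\eps$ is large, sketching can still be faster than both their main theorem and ours, since it avoids the term $T(n,k)$.

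\subsection{A Barrier to Further Improvement}
\begin{proposition}\label{prop:barrier}
If $1\le p\le2$, $\eps\le1$, and $W$ satisfies \eqref{eq:goal}, then $\fr{AW}^2\ge\fr{A_k}^2-6\eps n\|A\|_2^2$.
\end{proposition}
\begin{proof}
Let $\sigma_i=\sigma_i(A)$ and $s_i=\sigma_i(A(I-WW^\top))$, so that $\sigma_{i+k}\le s_i\le\sigma_1$. The mean value theorem for $x^{2/p}$ gives $s_i^2-\sigma_{i+k}^2\le2\sigma_1^{2-p}(s_i^p-\sigma_{i+k}^p)$. Summed over $i$, the left side is $\fr{A_k}^2-\fr{AW}^2$. The right side sums to at most $2\sigma_1^{2-p}((1+\eps)^p-1)n\sigma_1^p\le6\eps n\sigma_1^2$.
\end{proof}

So Schatten-$p$ LRA with $\eps=\delta k/(6n)$ finds $k$ principal components with average error $\delta\|A\|_2^2$. At this $\eps$ our running time is $\tO(T(n,k)/\sqrt\delta)$, the same as that of Block Krylov iteration. In particular, let $k=1$ and $\eps\le1/(6n)$. A polynomial improvement on $\min\{n^{3/2}/\sqrt\eps,\,n^\omega\}$ would give a polynomial improvement on $\min\{n^2/\sqrt\delta,\,n^\omega\}$ for the top eigenvector of a general dense matrix. We know of no such algorithm.

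It remains open whether $\theta=1/2$ is possible for $p>2$. The obstacle for our method is that the small singular values can then carry Frobenius mass $r\gg t$. Sampling turns this mass into noise on the top $t$ directions.

\section{Solving the Shifted Systems}\label{sec:solver}
This section proves Theorem~\ref{thm:solver}. Write $M=B^\top B$ and $H_\gamma=(1+\gamma)I-M$ for $\gamma>0$. A \emph{$(\gamma,\xi)$-solver} is a randomized routine that, given any $Y\in\R^{n\times k}$, returns $\widetilde X$ with
\[
\rms{\widetilde X-H_\gamma^{-1}Y}\le\xi\fr{H_\gamma^{-1}Y}.
\]
We apply this and similar bounds to random inputs by conditioning on the input.

\subsection{Sampling Preliminaries}
Let $P$ and $P'$ be the projections onto the right and left singular vectors of $B$ with $\lambda_i(B)>1/2$. Call $B$ \emph{$(r,t)$-flat} if for all $i,j$,
\[
\|B\|_2\le1,\qquad B_{ij}^2\le r/n^2,\qquad P_{ii}\le t/n,\qquad P'_{ii}\le t/n.
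\]
In that case the diagonal entries of $M$ and $BB^\top$ are at most $r/n$. Since $\tr P\le t$, we also have
\begin{equation}\label{eq:trace}
\tr H_\gamma^{-2}\le4n+t/\gamma^2.
\end{equation}

\begin{lemma}\label{lem:flat}
Let $n$ be a power of two and let $B$ be as in Theorem~\ref{thm:solver}. Let $\Phi_1,\Phi_2$ be independent, each the normalized Hadamard matrix times a diagonal matrix of random signs. With high probability, $\Phi_1B\Phi_2^\top$ is $(Cr\log^2n,\,Ct\log^2n)$-flat for a constant $C$.
\end{lemma}
\begin{proof}
Fix a vector $x$. By Hoeffding's inequality, with probability $1-n^{-3}$ every entry of $\Phi_ix$ has square $O(\|x\|_2^2\log n/n)$. Applying this to the singular vectors bounds the diagonals of $P$ and $P'$. Applying it to the rows of $B$ shows that every column of $B\Phi_2^\top$ has squared norm $O(r\log n/n)$. Applying it to these columns bounds the entries.
\end{proof}

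We use two ways of sampling $M$. In both, $B$ is $(r,t)$-flat and $s\ge\max\{r,k\}$ divides $n$.

For the first, let $m=n/s$ and give every row and every column an independent uniform label in $\{1,\dots,m\}$. Let $\widehat B_{ij}=mB_{ij}$ if row $i$ and column $j$ have the same label, and $\widehat B_{ij}=0$ otherwise. Set $\widehat M=\widehat B_2^\top\widehat B_1$ for two independent copies of $\widehat B$.

\begin{lemma}\label{lem:blocks}
For $X\in\R^{n\times k}$, the product $\widehat MX$ can be computed in expected time $O((n/s)T(s,k))$, and
\[
\rms{H_\gamma^{-1}(\widehat M-M)X}^2\le\frac{3r}{s}\Big(4+\frac{t}{n\gamma^2}\Big)\fr{X}^2.
\]
\end{lemma}
\begin{proof}
Up to permutations, $\widehat B$ is block diagonal with $m$ blocks. The two side lengths $a,a'$ of a block are independent with mean $s$. The block costs $O(\lceil a/s\rceil\lceil a'/s\rceil T(s,k))$, which gives the time bound.

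For the error it suffices to consider one column $x$. The events that entries are kept are pairwise independent. Hence $(\widehat B-B)x$ has mean zero and a diagonal covariance matrix, with entries
\[
(m-1)\sum_jB_{ij}^2x_j^2\le\frac{r}{ns}\|x\|_2^2.
\]
The same holds for the transpose. In particular $\E\|\widehat Bx\|_2^2\le(1+r/s)\|x\|_2^2\le2\|x\|_2^2$. Now
\[
(\widehat M-M)x=B^\top(\widehat B_1-B)x+(\widehat B_2-B)^\top\widehat B_1x,
\]
and the second term has mean zero given $\widehat B_1$. So the covariance of the sum is at most $\frac{3r}{ns}\|x\|_2^2I$. Multiply by $H_\gamma^{-2}$, take the trace, and use \eqref{eq:trace}.
\end{proof}

For the second, let $S=\frac ns\sum_{j=1}^se_{i_j}e_{i_j}^\top$ with independent uniform indices $i_1,\dots,i_s$. Set $\widetilde M=B^\top S_2BS_1$ for two independent copies of $S$.

\begin{lemma}\label{lem:coords}
Let $g$ be a function with $|g|\le a_0$ on $[0,1/2]$ and $|g|\le a_1$ on $[0,1]$. Then
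\[
\rms{g(M)(\widetilde M-M)X}^2\le\frac3s(a_0^2r+a_1^2t)\fr{X}^2.
\]
\end{lemma}
\begin{proof}
For any matrix $G$ and vector $x$, the vector $GSx$ is an average of $s$ independent vectors with mean $Gx$. Therefore
\begin{equation}\label{eq:var}
\E\|G(S-I)x\|_2^2\le\frac ns\max_i(G^\top G)_{ii}\,\|x\|_2^2.
\end{equation}
Taking $G=B$ shows that $\E\|BS_1x\|_2^2\le2\|x\|_2^2$. Write
\[
(\widetilde M-M)x=M(S_1-I)x+B^\top(S_2-I)BS_1x,
\]
where the second term has mean zero given $S_1$. We have
\[
Mg(M)^2M\preceq a_0^2M+a_1^2P,\qquad Bg(M)^2B^\top\preceq a_0^2BB^\top+a_1^2P'.
\]
Both right sides have diagonal entries at most $(a_0^2r+a_1^2t)/n$. Apply \eqref{eq:var} with $G=g(M)M$ and with $G=g(M)B^\top$, and add the results.
\end{proof}

\subsection{Iterations with Inexact Steps}
We need Nesterov's iteration \cite{nesterov} with an explicit account of how errors propagate. Let $0<\tau<1$, let $R$ be symmetric with $0\preceq R\preceq(1-\tau^2)I$, and let $X=(I-R)^{-1}U$. Put $\chi=(1-\tau)/(1+\tau)$. Starting from $X_{-1}=X_0=0$, consider
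\begin{equation}\label{eq:nesterov}
V_i=(1+\chi)X_i-\chi X_{i-1},\qquad X_{i+1}=U+RV_i+\Xi_i,
\end{equation}
where the $\Xi_i$ are random errors. Define polynomials by $g_{-1}=0$, $g_0=1$ and
\[
g_{d+1}(\rho)=(1+\chi)\rho\,g_d(\rho)-\chi\rho\,g_{d-1}(\rho).
\]

\begin{lemma}\label{lem:nesterov}
For $\rho\in[0,1-\tau^2]$ we have $|g_d(\rho)|\le(d+1)\min\{1-\tau,\sqrt\rho\}^d$. Suppose that
\[
\rms{g_d(R)\Xi_i}\le\nu_d\,(\fr{X}+\rms{V_i})\quad\text{for all }d,i,\qquad\text{where }\sum_d\nu_d\le\frac1{64}.
\]
Then $\rms{X_i-X}\le\fr{X}/4$ for $i=\lceil4/\tau\rceil$.
\end{lemma}
\begin{proof}
Write $\rho=(1-\tau^2)\cos^2\varphi$ with $\varphi\in[0,\pi/2]$, and let $z=(1-\tau)\cos\varphi$. Then $\chi\rho=z^2$ and $(1+\chi)\rho=2z\cos\varphi$. So $g_d(\rho)=z^d\sin((d+1)\varphi)/\sin\varphi$, read as a limit at $\varphi=0$. This gives the first claim. Also
\[
f_i(\rho):=g_i(\rho)-\chi\rho\,g_{i-1}(\rho)=z^i\Big(\cos i\varphi+\tau\cos\varphi\,\frac{\sin i\varphi}{\sin\varphi}\Big),
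\]
so $|f_i(\rho)|\le(1+i\tau)e^{-i\tau}\le1$.

The errors $E_i=X_i-X$ satisfy $E_{i+1}=(1+\chi)RE_i-\chi RE_{i-1}+\Xi_i$ with $E_{-1}=E_0=-X$. Hence
\[
E_i=-f_i(R)X+\sum_{d=0}^{i-1}g_d(R)\,\Xi_{i-1-d}.
\]
If $\rms{E_j}\le2\fr{X}$ for all $j<i$, then $\rms{V_j}\le7\fr{X}$ for all $j<i$, and so
\[
\rms{E_i}\le\big((1+i\tau)e^{-i\tau}+1/8\big)\fr{X}.
\]
By induction this holds for all $i$. Finally, $5e^{-4}\le1/8$.
\end{proof}

The next two lemmas reduce the shift of a solver and reduce its error.

\begin{lemma}\label{lem:accelerate}
For $K>1$, a $(\gamma,1/4)$-solver can be built from $\lceil4\sqrt K\rceil$ calls to a $(K\gamma,1/(64K))$-solver, with $O(nk)$ extra time per call.
\end{lemma}
\begin{proof}
Take $R=(K-1)\gamma H_{K\gamma}^{-1}$, $U=H_{K\gamma}^{-1}Y$ and $\tau=K^{-1/2}$. Then $0\preceq R\preceq(1-\tau^2)I$ and $X=H_\gamma^{-1}Y$. Obtain $X_{i+1}$ by calling the given solver on $Y+(K-1)\gamma V_i$. The exact answer is $U+RV_i$, and $\fr{U}\le\fr{X}$. So Lemma~\ref{lem:nesterov} applies with $\nu_d=(d+1)(1-\tau)^d/(64K)$, and these numbers sum to $1/64$.
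\end{proof}

\begin{lemma}\label{lem:refine}
Let $0<\xi\le1$. Suppose a random matrix $\widehat M$ satisfies $\rms{H_\gamma^{-1}(\widehat M-M)Z}\le(\xi/5)\fr{Z}$ for all $Z$. Then a $(\gamma,\xi)$-solver can be built from $\lceil\log_2(2/\xi)\rceil$ calls to a $(\gamma,1/4)$-solver. Each call needs one product with a fresh copy of $\widehat M$ and $O(nk)$ extra time. The choice $\widehat M=M$ is valid for every $\xi$.
\end{lemma}
\begin{proof}
Let $X=H_\gamma^{-1}Y$ and $X_0=0$. Obtain $X_{i+1}$ by adding to $X_i$ the output of the solver on $Y-(1+\gamma)X_i+\widehat MX_i$. The exact answer to this call is $X-X_i+H_\gamma^{-1}(\widehat M-M)X_i$. With $e_i=\rms{X_i-X}$, we get
\[
e_{i+1}\le\frac14e_i+\frac54\cdot\frac\xi5\,(\fr{X}+e_i)\le\frac12e_i+\frac\xi4\fr{X}.
\]
Hence $e_i\le(2^{-i}+\xi/2)\fr{X}$.
\end{proof}

The recursion ends with a solver whose steps are cheaper than writing down $n$ rows of a submatrix.

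\begin{lemma}\label{lem:base}
Suppose $B$ is $(r,t)$-flat, $s\ge\max\{r,k\}$ divides $n$, and $\sqrt{3/s}\,(12\sqrt r+\sqrt t/\gamma)\le1/64$. Then there is a $(\gamma,1/4)$-solver that runs in time $O((\gamma^{-1/2}+n/s)\,T(s,k))$.
\end{lemma}
\begin{proof}
Let $a=1+\gamma$. Run \eqref{eq:nesterov} with $R=M/a$, $U=Y/a$ and $\tau^2=\gamma/a$, computing $X_{i+1}=(Y+\widetilde MV_i)/a$ with a fresh $\widetilde M$ in each step. Then $X=H_\gamma^{-1}Y$ and $\Xi_i=(\widetilde M-M)V_i/a$. By Lemma~\ref{lem:coords} and the bound on $g_d$, we may take
\[
\nu_d=\frac1a\sqrt{\frac3s}\,(d+1)\Big(\sqrt r\,2^{-d/2}+\sqrt t\,(1-\tau)^d\Big).
\]
Since $\sum_d(d+1)x^d=(1-x)^{-2}$, these numbers sum to at most $\sqrt{3/s}\,(12\sqrt r+\sqrt t/\gamma)$. So $O(1+\gamma^{-1/2})$ steps suffice.

We do not form the iterates. For $i\ge1$ we have $X_i=Y/a+B^\top Z_i$, where $Z_i=S_2BS_1V_{i-1}/a$ has at most $s$ nonzero rows, and we store only these rows. Computing $S_1V_i$ requires $s$ rows of $Y$ and a product with an $s\times2s$ submatrix of $B^\top$. Computing $Z_{i+1}$ then requires a product with an $s\times s$ submatrix of $B$. Thus a step takes time $O(T(s,k))$. Forming the last iterate takes time $O((n/s)T(s,k))$.
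\end{proof}

\subsection{The Recursion}
\begin{proof}[Proof of Theorem~\ref{thm:solver}]
Pad with zeros so that $n$ is a power of two. Apply Lemma~\ref{lem:flat}, and change the basis of $Y$ and of the answer by $\Phi_2$. This takes time $O(n^2\log n)$. After multiplying $r$ and $t$ by $C\log^2n$, we may assume that $B$ is $(r,t)$-flat.

Fix a constant $0<\kappa<\min\{c-3/2,\,c-c'\}$. Let $K\ge2$ be a constant power of two so large that
\[
L:=\lceil4\sqrt K\rceil\,\lceil\log_2(128K)\rceil\le K^{1/2+\kappa},
\]
and let $\Lambda=15(320K)^2$.

Suppose first that $n<\Lambda r$. Iteration \eqref{eq:nesterov} with $R=M/(1+\gamma)$ and exact products, followed by Lemma~\ref{lem:refine}, takes time $\tO(T(n,k)/\sqrt\gamma)$. This is within the claimed bound.

Otherwise, define
\[
\gamma_0=\max\{\gamma,\ \Lambda K\sqrt{rt}/n\},\qquad\gamma_j=K^j\gamma_0,\qquad s_j=n/K^j,
\]
and let $J$ be the largest integer with $s_J\ge\Lambda r$. For $0\le j\le J$, using $s_J<\Lambda Kr$ in the last inequality,
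\begin{equation}\label{eq:params}
\frac r{s_j}\le\frac1\Lambda,\qquad
\frac{rt}{ns_j\gamma_j^2}=\frac{rt}{K^jn^2\gamma_0^2}\le\frac1\Lambda,\qquad
\frac t{s_J\gamma_J^2}=\frac{ts_J}{n^2\gamma_0^2}\le\frac1\Lambda.
\end{equation}

Since $13\sqrt{3/\Lambda}\le1/64$, Lemma~\ref{lem:base} with $s=s_J$ gives a $(\gamma_J,1/4)$-solver. Now suppose we have a $(\gamma_j,1/4)$-solver, where $1\le j\le J$. By \eqref{eq:params} and Lemma~\ref{lem:blocks} with $s=s_j$,
\[
\rms{H_{\gamma_j}^{-1}(\widehat M-M)Z}\le\sqrt{15/\Lambda}\,\fr{Z}=\fr{Z}/(320K).
\]
So Lemma~\ref{lem:refine} gives a $(\gamma_j,1/(64K))$-solver, and Lemma~\ref{lem:accelerate} turns it into a $(\gamma_{j-1},1/4)$-solver. The new solver makes $L$ calls to the old one and $L$ products with $\widehat M$. By induction we obtain a $(\gamma_0,1/4)$-solver.

\subparagraph*{Runtime Analysis.}
One call to this solver causes $L^j$ calls at level $j$. By Lemmas~\ref{lem:blocks} and~\ref{lem:base}, its expected time is
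\[
O\Big(\sum_{j=0}^JL^jK^j\,T(s_j,k)+L^J\gamma_J^{-1/2}\,T(s_J,k)\Big).
\]
By \eqref{eq:reg}, the $j$th summand is $O(K^{j(3/2+\kappa-c)}T(n,k))$, so the sum is $O(T(n,k))$. The last term is $O(K^{J(\kappa-c)}\gamma_0^{-1/2}T(n,k))$, and $K^{-J}=O(r/n)$. The total is therefore $O(T(n,k)(1+(r/n)^{c'}\gamma_0^{-1/2}))$.

It remains to pass from $\gamma_0$ to $\gamma$, for which we use exact products with $M$. If $\gamma_0>\gamma$, put $K'=\gamma_0/\gamma$. Use Lemma~\ref{lem:refine} to reach error $1/(64K')$, and then Lemma~\ref{lem:accelerate} to obtain a $(\gamma,1/4)$-solver. In either case, use Lemma~\ref{lem:refine} once more to reach error $n^{-C'-1}$, and apply Markov's inequality. This takes $\tO(\sqrt{\gamma_0/\gamma})$ exact products and calls to the $(\gamma_0,1/4)$-solver. The theorem follows because $\sqrt{\gamma_0/\gamma}=O(1+(rt/n^2)^{1/4}\gamma^{-1/2})$.
\end{proof}

\appendix
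\section{Proofs for Section~\ref{sec:main}}\label{app:proofs}
We use three known facts.
\begin{enumerate}
\item For $p\ge1$ and orthogonal projections $P,Q$, the pinching inequality \cite{bkl,bcw} states that
\[
\lp{PBQ}^p+\lp{(I-P)B(I-Q)}^p\le\lp{B}^p.
\]
\item The smallest singular value of an $s\times s$ standard Gaussian matrix is below $x/\sqrt s$ with probability $O(x)$ \cite{edelman}.
\item The trace of a positive semidefinite matrix can be estimated within a factor of $2$, with high probability, from $O(\log n)$ products with Gaussian vectors \cite{at}.
\end{enumerate}

\subsection{Ritz Values and Deflation}
\begin{proof}[Proof of Lemma~\ref{lem:ritz}]
Let $u_1,\dots,u_n$ be orthonormal eigenvectors of $M$. Let $U_1$ hold the first $s$ of them and $U_2$ the rest. With high probability, $\fr{\Pi}\le n^{3/2}$ and $\sigma_{\min}(U_1^\top\Pi)\ge n^{-3/2}$. Then $G=U_2^\top\Pi(U_1^\top\Pi)^{-1}$ has norm at most $n^3$.

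Let $f$ be nonnegative and nondecreasing on $[0,\lambda_1]$, and suppose the subspace contains the columns of $f(M)^q\Pi$. We claim that for $i\le s$ with $f(\lambda_i)>0$, and for $0\le x\le\lambda_i$,
\begin{equation}\label{eq:criterion}
\lambda_i-x\ge x\,n^6\left(\frac{f(\min\{x,\lambda_s\})}{f(\lambda_i)}\right)^{2q}\quad\Longrightarrow\quad\hl_i\ge x.
\end{equation}
For $z\in\R^i$, let $z'\in\R^s$ have entries $z_j/f(\lambda_j)^q$ for $j\le i$ and zeros elsewhere. The subspace contains
\[
y=f(M)^q\Pi(U_1^\top\Pi)^{-1}z'=\sum_{j\le i}z_ju_j+\sum_{j>s}f(\lambda_j)^q(Gz')_{j-s}\,u_j.
\]
Only the indices $j>s$ with $\lambda_j<x$ contribute negatively to $y^\top(M-xI)y$. Hence
\[
y^\top(M-xI)y\ge(\lambda_i-x)\|z\|_2^2-x\,f(\min\{x,\lambda_s\})^{2q}\,n^6f(\lambda_i)^{-2q}\|z\|_2^2.
\]
These vectors $y$ form an $i$-dimensional space, so \eqref{eq:criterion} follows from the Courant--Fischer theorem.

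For part 1, take $f(x)=x$. We may assume $\lambda_i>0$. If $\lambda_i\ge\frac{10}9\lambda_s$, put $x=\lambda_i-\zeta\lambda_s$. The right side of the hypothesis in \eqref{eq:criterion} is then at most $\lambda_sn^6(0.9)^{2q-1}\le\zeta\lambda_s$. Otherwise put $x=\lambda_i-\lambda_s/9\le0.9\lambda_i$. The right side is then at most $\lambda_in^6(0.9)^{2q}\le\lambda_s/9$.

For part 2, take $f(x)=w/(\mu+2w-x)$. If $i\le s$ and $x\le\lambda_i-w/16$, then $f(x)/f(\lambda_i)\le32/33$. For large $C$ we have $\lambda_1n^6(32/33)^{2q}\le\zeta\mu/2\le w/16$. So with exact products, \eqref{eq:criterion} gives $\hl_i\ge\lambda_i-w/16$ for all $i\le s$. It also gives $\hl_i\ge\lambda_i-\zeta\mu/2$ whenever $\lambda_i\ge\lambda_s+w/8$.

It remains to show that inexact products move the Ritz values by at most $\zeta\mu/2$. Let $Y=F^q\Pi$, and let $\widetilde Y$ be the computed matrix. Since $\|F\|_2\le1$, we have $\fr{\widetilde Y-Y}\le2qn^{-C'}n^{3/2}$. Since $f(\lambda_s)\ge1/2$, we have $\sigma_{\min}(Y)\ge2^{-q}n^{-3/2}$. The projections onto the two column spaces therefore differ in norm by at most
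\[
\|\widetilde Y-Y\|_2/\sigma_{\min}(Y)\le2^{q+1}qn^{3-C'}.
\]
The Ritz values differ by at most $2\lambda_1$ times this amount, which is small enough for large $C'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:deflate}]
Since $B'$ is $B$ times a projection of corank $j$, interlacing gives $\lambda_{i+j}\le\lambda_i(B')\le\lambda_i$. The nonnegative numbers $\lambda_i(B')-\lambda_{i+j}$ sum to
\[
\fr{B'}^2-\sum_{i>j}\lambda_i=\sum_{i\le j}(\lambda_i-\hl_i)\le n\zeta\lambda_s.
\]
This proves part 1. In part 2, every $i\le j$ satisfies $\lambda_i\ge\hl_s+2v\ge\lambda_s+v$, so part 1 applies. It gives $\lambda_{s-j}(B')\ge\lambda_s$ and $\lambda_1(B')\le\lambda_{j+1}+v\le\hl_{j+1}+2v\le\hl_s+4v$.
\end{proof}

\subsection{Proof of the Main Theorem: Setup}
We show that Algorithm~\ref{alg:main} achieves error $1+O(\eps)$, and then rescale $\eps$. If $\eps<n^{-3}$, the bound \eqref{eq:time} is at least $n^3$ and we compute an SVD instead. So assume $\eps\ge n^{-3}$. The algorithm relies on $O(\log^2n)$ events, each of high probability, and we condition on all of them. We bound the expected time. Stopping the algorithm at a large constant multiple of this bound leaves success probability at least $0.9$.

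Any matrix $E$ obtained from $A$ by projecting away stored columns, one group at a time, differs from $A$ by a matrix whose rows lie in the span of $W$. Hence $A(I-WW^\top)=E(I-WW^\top)$, and it suffices to find such an $E$ with
\begin{equation}\label{eq:suffices}
\lp{E}\le(1+O(\eps))\lp{A-A_k}.
\end{equation}

By Lemma~\ref{lem:ritz}, the first call to \textsc{Power} gives $\hl_{k+1}\ge\frac89\lambda_{k+1}(A)$. If $\hl_{k+1}=0$, then $A$ has rank at most $k$, the Ritz values are exact, and the output has error zero. Otherwise let $\mu_0=\hl_{k+1}$. The subspace is $(\mu_0/8)$-accurate, so by Lemma~\ref{lem:deflate}, after line~\ref{ln:first} we have
\begin{equation}\label{eq:window}
\mu\le\lambda_{\ell+1}(B)\le\lambda_1(B)\le\mu+w,\qquad w\le\mu/2.
\end{equation}
Later deflations do not increase any singular value, so from now on $\lambda_1(B)\le\frac32\mu_0\le\frac32\lambda_{k+1}(A)$. We check below that part 1 of Lemma~\ref{lem:deflate} applies to each of the $O(\log n)$ deflations. It follows that at all times
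\[
\lambda_i(B)\le\lambda_{i+k-\ell}(A)+O(n\zeta\log n)\,\lambda_{k+1}(A)\qquad\text{for all }i.
\]
Take square roots and use the triangle inequality in $\ell_p$. Since $n\sqrt{n\zeta\log n}=o(\eps)$, we get
\begin{equation}\label{eq:tail}
\lp{B-B_\ell}\le(1+\eps)\lp{A-A_k},
\end{equation}
where $B_\ell$ is the best rank-$\ell$ approximation of $B$.

Let $N$ be the matrix in line~\ref{ln:est}, whose eigenvalues lie in $[0,3/2]$. Computing $t$ takes time $\tO(n^2)$, and $t$ has three properties.
\begin{enumerate}
\item[(i)] At most $2^{h+1}t$ eigenvalues of $N$ exceed $1/2$. This is trivial if $t=n$, and otherwise it follows from $\tr N^h\le2t$.
\item[(ii)] $\tr N\le\frac32\,n(t/n)^{2/\bar p}$. This follows from the definition of $t$, or from $\|N\|_2\le3/2$ if $t=n$.
\item[(iii)] $\tr N^{p/2}=\Omega(t)$. Indeed, $n(\tr N/n)^{\bar p/2}\le\tr N^{\bar p/2}$ by Jensen's inequality, and both $x^{\bar p/2}$ and $x^h$ are $O(x^{p/2})$ on $[0,3/2]$.
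\end{enumerate}

\subsection{Few Singular Values Near the Threshold}
Suppose $t\le C_pb$, and let $s=O(b)$ be the block size of the second call to \textsc{Power}. If $s=n$, the Ritz values are exact. Otherwise (i) gives $\lambda_s(B)\le\mu_0/2$, while $\lambda_i(B)\ge\mu_0$ for $i\le\ell+1$. Lemma~\ref{lem:ritz} then gives $\hl_i\ge\lambda_i(B)-\zeta\lambda_s(B)$ for $i\le\ell$. In both cases part 1 of Lemma~\ref{lem:deflate} applies. After this deflation $\ell=0$, so \eqref{eq:tail} is \eqref{eq:suffices} with $E=B$. The running time is $\tO(T(n,b))$.

\subsection{Many Singular Values Near the Threshold}
Suppose $t>C_pb\ge C_pk$. The top $\ell$ eigenvalues of $N$ contribute at most $k(3/2)^{p/2}$ to $\tr N^{p/2}$. For large $C_p$, property (iii) and inequality \eqref{eq:tail}, applied after line~\ref{ln:first}, give
\begin{equation}\label{eq:opt}
\lp{A-A_k}^p=\Omega(t\mu_0^{p/2}).
\end{equation}

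Each pass through the loop preserves \eqref{eq:window}. Indeed, let $\hl$ be the smallest Ritz value of the pass. By Lemmas~\ref{lem:ritz} and~\ref{lem:deflate}, the deflation does not decrease the eigenvalue in position $\ell+1$, which was at least $\max\{\mu,\hl\}$. The largest eigenvalue becomes at most $\hl+w/2$. Throughout the loop, $\mu_0\le\mu\le\frac32\mu_0$ and $w\ge\min\{1,\delta\}\mu/3$. Since $\delta\ge\eps\ge n^{-3}$, the hypotheses on $w$ and $v$ in the two lemmas hold, and there are $O(\log n)$ passes.

In line~\ref{ln:last} we have $w\le\delta\mu$. Let $Z$ and $W'$ be orthonormal bases for the column spaces of $BV$ and $B^\top BV$, and put $E=B(I-W'W'^\top)$. The rows of $Z^\top B$ lie in the span of $W'$, so the pinching inequality gives
\[
\lp{E}^p\le\lp{B}^p-\lp{Z^\top B}^p.
\]
For $i\le\ell$ we have $\sigma_i(Z^\top B)^2\ge\sigma_i(Z^\top BV)^2=\hl_i\ge\lambda_i(B)-w/8$. Both $\hl_i$ and $\lambda_i(B)$ lie in $[\mu/2,3\mu/2]$. Hence
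\[
\lp{E}^p\le\lp{B-B_\ell}^p+\sum_{i\le\ell}\big(\lambda_i(B)^{p/2}-\hl_i^{p/2}\big)\le\lp{B-B_\ell}^p+O(k\delta\mu_0^{p/2}).
\]
Since $k\delta=\eps t$, inequalities \eqref{eq:tail} and \eqref{eq:opt} give \eqref{eq:suffices}.

\subparagraph*{Runtime Analysis.}
Apart from the multiplications by $F$, the work is $\tO(T(n,k))$. There are $O(\log^2n)$ such multiplications, each with at most $2k$ columns. We have $F=\gamma H_\gamma^{-1}$, where $H_\gamma$ is formed from the matrix $B/\sqrt{\mu+w}$ and $\gamma=w/(\mu+w)=\Omega(\min\{1,\delta\})$. This matrix has norm at most $1$, and its squared singular values are bounded by the eigenvalues of $N$. By (i) and (ii), Theorem~\ref{thm:solver} applies to it with parameters $t$ and $r=n(t/n)^{2/\bar p}\ge t\ge b$.

Choose $c'<c$ with $2c'/\bar p\ge\theta$. Then $(rt/n^2)^{1/4}=(t/n)^{1/4+1/(2\bar p)}$ and $(r/n)^{c'}=(t/n)^{2c'/\bar p}$ are both at most $(t/n)^\theta$. The expected time is therefore
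\[
\tO\Big(T(n,k)\big(1+(t/n)^\theta\sqrt{k/(\eps t)}\big)\Big).
\]
As $\theta\le1/2$, this is nonincreasing in $t$. Since $t\ge b$, it is bounded by \eqref{eq:time}. This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{The Top Singular Vector}
\begin{proof}[Proof of Theorem~\ref{thm:top}]
We may assume $A\ne0$, and also $\delta\ge n^{-3}$, since otherwise an SVD is fast enough. Run \textsc{Power}$(A,1)$ to get $\mu_0\in[\frac89\lambda_1(A),\lambda_1(A)]$. Then run the loop of Algorithm~\ref{alg:main} with $\ell=0$, $\mu=\mu_0$, $w=\mu_0/2$ and the given $\delta$. Nothing is deflated, and \eqref{eq:window} is preserved as before. One more call to \textsc{ShiftInvert} gives a Ritz vector $x$ with $\|Ax\|_2^2\ge\lambda_1(A)-w/8\ge(1-\delta)\lambda_1(A)$.

Theorem~\ref{thm:solver} applies to every call with $T(n,1)=n^2$, $c'=1$ and $t=r=\min\{n,\fr{A}^2/\mu_0\}=O(\sr(A))$. This is because a matrix with squared Frobenius norm $O(r)$ has only $O(r)$ squared singular values above $1/2$. The total time is $\tO(n^2(1+\sqrt{r/(n\delta)}))$.
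\end{proof}

\end{document}
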